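\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{A short proof of partial regularity for type two\\ doubly nonlinear parabolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Hynd's theorem that, for weak solutions of
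$$
D\psi(\bv_t)=\Div DF(D\bv),
$$
the derivatives $\bv_t$ and $D^2\bv$ are locally H\"older continuous off a set of lower dimension. The proof also shows that this set has parabolic Hausdorff dimension at most $n$, the number of space variables. The main observation is that the pair $(D\psi(\bv_t),D\bv)$ solves a single quasilinear system, to which the simplest form of the blow-up method applies.
\end{abstract}

\section{Introduction}

Evolution laws that are nonlinear in the velocity describe dissipative processes such as phase transitions and hysteresis. Their existence theory is well developed \cite{CV,Vis}, but much less is known about the smoothness of their solutions. This note concerns the partial regularity theorem that Hynd \cite{H2} obtained for the model system
\begin{equation}\label{PDE}
D\psi(\bv_t)=\Div DF(D\bv)\qquad\text{in }\Omega:=U\times(0,T).
\end{equation}
Here $U\subset\R^n$ is open, $\bv$ takes values in $\R^m$, and the spatial gradient $D\bv$ takes values in the space $\M^{m\times n}$ of $m\times n$ matrices. As in \cite{H2}, we assume throughout that $\psi\in C^2(\R^m)$ and $F\in C^2(\M^{m\times n})$ satisfy
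\begin{equation}\label{convex}
\theta I\le D^2\psi\le\Theta I,\qquad \lambda I\le D^2F\le\Lambda I
\end{equation}
for some positive constants $\theta,\Theta,\lambda,\Lambda$.

Weak solutions and the parabolic Hausdorff measures $\mathcal P^\sigma$ are recalled in Definitions \ref{weakdef} and \ref{hausdef}. We will prove the following statement.

\begin{mainthm}\label{main}
Suppose that $D^2F$ is locally H\"older continuous. Let $\bv$ be a weak solution of \eqref{PDE}, and let $\mathcal O$ be the set of points of $\Omega$ near which $\bv_t$ and $D^2\bv$ are H\"older continuous. Then
$$
\mathcal P^{n+2-2\beta}(\Omega\setminus\mathcal O)=0\qquad\text{for every }\beta\in(0,1).
$$
\end{mainthm}

Theorem 1 of \cite{H2} asserts this for some $\beta\in(0,1]$. The argument there gives a value $\beta<1/2$, which depends on the H\"older exponent of $D^2F$. The case $F(M)=\frac12|M|^2$ had been studied earlier in \cite{H0}. For $\psi(w)=\frac12|w|^2$, partial regularity goes back to Campanato \cite{C84}, and dimension bounds slightly below $n$ are known \cite{DM,DMS}. We do not pursue that further gain.

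The only earlier proof of the general theorem that we know is the one in \cite{H2}. It blows up a second order excess, which involves $D^2\bv$. To obtain compactness and to measure the singular set, it uses third derivatives of $\bv$ (see Remark \ref{third}), higher integrability, and fractional time derivatives of $\bv_t$ and $D^2\bv$. We need none of these. We show instead that
$$
\bu:=(D\psi(\bv_t),D\bv)
$$
solves one quasilinear system with continuous coefficients. The mean oscillation of $\bu$ then obeys a Caccioppoli inequality and a Poincar\'e inequality. The first gives a criterion for H\"older continuity of $\bu$, and the second shows that the criterion holds off a set of dimension at most $n$. The continuity of $D^2\bv$ comes last, from the elliptic Schauder estimate on each time slice. Only this last step uses the H\"older continuity of $D^2F$.

What is new here is the reduction to a single system; the methods we apply to that system are known. The blow-up argument follows Giaquinta and Giusti \cite{GG}, and the weighted means in the Poincar\'e inequality come from Giaquinta and Struwe \cite{GS}. Our test function for the Caccioppoli inequality is the one used for $\bv_t$ in \cite{H2}. It is also the basis of the partial regularity theory of Braukhoff, Raithel and Zamponi \cite{BRZ} for bounded solutions of cross-diffusion systems. The analogous change of unknown for doubly nonlinear systems of the first type is discussed in \cite{H1}. No result of these papers is used below. Besides elementary facts on Sobolev spaces, we quote only the Aubin--Lions lemma, interior estimates for linear systems, Campanato's criterion and Vitali's covering lemma. Each is stated where it is needed.

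\section{Weak solutions}

\begin{defn}\label{weakdef}
A map $\bv:\Omega\to\R^m$ is a \emph{weak solution} of \eqref{PDE} if $\bv$, $D\bv$, $\bv_t$ and $D\bv_t$ belong to $L^2_\loc(\Omega)$ and
\begin{equation}\label{weak}
\iint_\Omega \big(D\psi(\bv_t)\cdot\phi+DF(D\bv)\cdot D\phi\big)\,dxdt=0\qquad\text{for all }\phi\in C_c^\infty(\Omega;\R^m).
\end{equation}
\end{defn}

The definition in \cite{H2} also requires $\bv_t,D\bv\in L^\infty_\loc((0,T);L^2_\loc(U))$, so every weak solution in that sense is one in ours. From now on $\bv$ is a fixed weak solution. We begin with the usual difference quotient argument.

\begin{lem}\label{H2}
$D^2\bv\in L^2_\loc(\Omega)$.
\end{lem}

\begin{proof}
Let $\eta\in C_c^\infty(\Omega)$, and let $\delta_h$ be the difference quotient with step $h$ in a spatial coordinate direction. For small $h$, by density, we may take $\phi=\delta_{-h}(\eta^2\delta_h\bv)$ in \eqref{weak}. With \eqref{convex} this gives
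$$
\lambda\iint\eta^2|\delta_hD\bv|^2\le\iint\Big(2\Lambda|\eta||D\eta||\delta_hD\bv|+\Theta\eta^2|\delta_h\bv_t|\Big)|\delta_h\bv|.
$$
As $h\to0$, both $\delta_h\bv$ and $\delta_h\bv_t$ stay bounded in $L^2(\operatorname{supp}\eta)$. By Young's inequality, so does $\eta\,\delta_hD\bv$.
\end{proof}

Thus $D\bv\in H^1_\loc(\Omega)$, and the chain rule lets us differentiate \eqref{PDE} in every variable. In the sense of distributions,
\begin{align}
(D\psi(\bv_t))_t&=\Div\big(D^2F(D\bv)D\bv_t\big),\label{dt}\\
(D\psi(\bv_t))_{x_j}&=\Div\big(D^2F(D\bv)D\bv_{x_j}\big),\qquad j=1,\dots,n.\label{dx}
\end{align}
The left side of \eqref{dx} is bounded by a multiple of $|D\bv_t|$, and so is $(\bv_{x_j})_t$. We may therefore replace the former by the latter, at the cost of a lower order term. This turns \eqref{dx} into a parabolic equation with the same principal coefficients as \eqref{dt}.

To record the result, put $N=m(n+1)$ and write points of $\R^N$ as $p=(p_0,\dots,p_n)$ with $p_i\in\R^m$. Likewise write $\xi\in\M^{N\times n}$ as $(\xi_0,\dots,\xi_n)$ with $\xi_i\in\M^{m\times n}$. Define
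$$
\bu:=(D\psi(\bv_t),\bv_{x_1},\dots,\bv_{x_n}),\qquad H(p):=\psi^*(p_0)+\frac12\sum_{j=1}^n|p_j|^2,
$$
$$
A(p)\xi:=\big(D^2F(p_1,\dots,p_n)\,\xi_i\big)_{i=0}^n .
$$
Here $(p_1,\dots,p_n)$ is the matrix with columns $p_j$, and $\psi^*$ is the Legendre transform of $\psi$. By \eqref{convex}, $\psi^*$ is $C^2$, $D\psi^*=(D\psi)^{-1}$, and $\Theta^{-1}I\le D^2\psi^*\le\theta^{-1}I$. In particular,
$$
DH(\bu)=(\bv_t,\bv_{x_1},\dots,\bv_{x_n}).
$$

\begin{prop}\label{reduction}
We have $\bu,D\bu\in L^2_\loc(\Omega)$ and
\begin{equation}\label{system}
\bu_t=\Div\big(A(\bu)\,D[DH(\bu)]\big)+\bg
\end{equation}
in the sense of distributions, for some $\bg\in L^2_\loc(\Omega;\R^N)$. The operators $A(p)$ and $D^2H(p)$ are symmetric and continuous in $p$, and there is a constant $K\ge1$ such that
\begin{equation}\label{structure}
K^{-1}I\le A\le KI,\qquad K^{-1}I\le D^2H\le KI,\qquad |\bg|\le K|D\bu|.
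\end{equation}
\end{prop}

\begin{proof}
The integrability follows from Lemma \ref{H2} and the chain rule. Set $\bg_0:=0$ and
$$
\bg_j:=(\bv_t-D\psi(\bv_t))_{x_j}=(D^2\psi^*(\bu_0)-I)(\bu_0)_{x_j},\qquad j=1,\dots,n.
$$
Block $0$ of \eqref{system} is \eqref{dt}. Block $j$ is \eqref{dx} with $\bg_j$ added to both sides. The bounds hold with $K=\max\{\Lambda,\lambda^{-1},\Theta,1+\theta^{-1}\}$.
\end{proof}

With $a(p)\xi:=A(p)(D^2H(p)\xi)$, which is bounded and continuous in $p$, we may also write \eqref{system} as
\begin{equation}\label{system2}
\bu_t=\Div(a(\bu)D\bu)+\bg.
\end{equation}

\begin{rem}\label{third}
Proposition 3.3(ii) in the arXiv version of \cite{H2} states that $D^3\bv\in L^2_\loc$. This can fail under the hypotheses of Theorem \ref{main}. Take $m=n=1$ and $\psi(w)=w^2/2$, and let $F'':\R\to[1,2]$ be H\"older continuous and nowhere differentiable. Then $v(x,t)=t+\int_0^x(F')^{-1}(y)\,dy$ solves \eqref{PDE}, but $v_{xx}=1/F''((F')^{-1}(x))$ is nowhere differentiable in $x$.
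\end{rem}

\section{Two inequalities}

For $X=(x,t)$ let $Q_r(X):=B_r(x)\times(t-r^2/2,t+r^2/2)$, and let $Q_r:=Q_r(0)$. When $Q_r(X)\Subset\Omega$, we write $(\bu)_{X,r}$ for the mean of $\bu$ over $Q_r(X)$ and set
$$
E(X,r):=\left(\frac1{|Q_r|}\iint_{Q_r(X)}|\bu-(\bu)_{X,r}|^2\right)^{1/2}.
$$
For $0<\rho\le r$, we have
\begin{equation}\label{scales}
E(X,\rho)^2+|(\bu)_{X,\rho}-(\bu)_{X,r}|^2=\frac1{|Q_\rho|}\iint_{Q_\rho(X)}|\bu-(\bu)_{X,r}|^2\le\Big(\frac r\rho\Big)^{n+2}E(X,r)^2.
\end{equation}

\begin{prop}
There is $C=C(n,N,K)$ such that, whenever $Q_r(X)\Subset\Omega$ and $r\le1$,
\begin{align}
r^{-n}\iint_{Q_{r/2}(X)}|D\bu|^2&\le C\,E(X,r)^2,\label{cacc}\\
E(X,r)^2&\le C\,r^{-n}\iint_{Q_r(X)}|D\bu|^2.\label{poinc}
\end{align}
\end{prop}

\begin{proof}
For $r\le1$, the rescaled map $\bu(x+ry,t+r^2s)$ again satisfies \eqref{system} and \eqref{structure}, with $r^2\bg$ in place of $\bg$. So we may assume that $Q_r(X)=Q_1$.

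1. Let $c$ be the mean of $\bu$ over $Q_1$, and put
$$
G(p):=H(p)-H(c)-DH(c)\cdot(p-c),\qquad \bw:=DG(\bu)=DH(\bu)-DH(c).
$$
By \eqref{structure}, $0\le G(\bu)\le K|\bu-c|^2$, $|\bw|\le K|\bu-c|$ and $|D\bu|\le K|D\bw|$. Fix $\eta\in C_c^\infty(Q_1)$ with $0\le\eta\le1$ and $\eta=1$ on $Q_{1/2}$. Mollify \eqref{system} in space and time, multiply by $\eta^2DG(\bu^\epsilon)$, and integrate by parts:
$$
\iint (A(\bu)D\bw)^\epsilon\cdot D\big(\eta^2DG(\bu^\epsilon)\big)=\iint\big(2\eta\eta_t\,G(\bu^\epsilon)+\eta^2\bg^\epsilon\cdot DG(\bu^\epsilon)\big).
$$
Since $D^2G$ is bounded and continuous, $DG(\bu^\epsilon)\to\bw$ and $D[DG(\bu^\epsilon)]\to D\bw$ in $L^2_\loc$, and $G(\bu^\epsilon)\to G(\bu)$ in $L^1_\loc$. Letting $\epsilon\to0$ and using \eqref{structure}, we find
$$
K^{-1}\iint\eta^2|D\bw|^2\le C\iint_{Q_1}\big(|\bu-c|^2+\eta|D\bw||\bu-c|\big).
$$
Young's inequality now gives \eqref{cacc}.

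2. Fix $\chi\in C_c^\infty(B_1)$ with $\int\chi=1$, and set $\bar\bu(t):=\int\bu(x,t)\chi(x)\,dx$. Poincar\'e's inequality on each time slice gives
$$
\iint_{Q_1}|\bu-\bar\bu(t)|^2\le C\iint_{Q_1}|D\bu|^2.
$$
By \eqref{system2}, $\bar\bu$ is absolutely continuous with $\bar\bu'=\int\big(\chi\bg-(a(\bu)D\bu)D\chi\big)\,dx$. Hence
$$
|\bar\bu(t)-\bar\bu(0)|\le C\iint_{Q_1}|D\bu|\qquad\text{for }|t|<1/2.
$$
So $\bu$ lies within $C\|D\bu\|_{L^2(Q_1)}$ of a constant in $L^2(Q_1)$. The closest constant is the mean, and \eqref{poinc} follows.
\end{proof}

\section{Partial regularity}

We first show that $E$ decays once it is small. Two standard facts are needed.

\begin{itemize}
\item[(A)] (Aubin--Lions; see \cite[Corollary 4]{Sim}.) Let $J$ be a bounded interval and $B$ a ball. A sequence that is bounded in $L^2(J;H^1(B))$, with time derivatives bounded in $L^2(J;H^{-1}(B))$, is precompact in $L^2(B\times J)$.

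\item[(B)] (Constant coefficients; see \cite{C66}.) Let $L$ be a constant, symmetric, positive definite operator on $\M^{N\times n}$. If $\bz,D\bz\in L^2(Q_{1/2})$ and $\bz_s=\Div(LD\bz)$, then $\bz$ is smooth and
$$
\sup_{Q_{1/4}}(|D\bz|+|\bz_s|)\le C(n,N,L)\|\bz\|_{L^2(Q_{1/2})}.
$$
\end{itemize}

\begin{lem}\label{decay}
For each $p\in\R^N$ there are $\vartheta\in(0,1/4)$ and $\epsilon>0$ such that, if $Q_r(X)\Subset\Omega$ and
$$
r+|(\bu)_{X,r}-p|+E(X,r)<\epsilon,
$$
then $E(X,\vartheta r)\le\frac12E(X,r)$.
\end{lem}

\begin{proof}
1. Suppose that $\bz,D\bz\in L^2(Q_{1/2})$ and
\begin{equation}\label{linear}
\bz_s=\Div(a(p)D\bz)\quad\text{in }Q_{1/2},\qquad \iint_{Q_{1/2}}|\bz|^2\le|Q_1|.
\end{equation}
Let $S:=D^2H(p)^{1/2}$, acting on matrices by left multiplication. Then $S\bz$ satisfies the hypotheses of (B) with $L=SA(p)S$. Hence we can fix $\vartheta\in(0,1/4)$, independent of $\bz$, such that
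\begin{equation}\label{linosc}
|\bz-\bz(0)|\le1/4\quad\text{in }Q_\vartheta.
\end{equation}

2. Suppose that no $\epsilon$ works for this $\vartheta$. Then there are cylinders $Q_{r_k}(X_k)\Subset\Omega$, $X_k=(x_k,t_k)$, with $r_k\le 1$ and
$$
r_k\to0,\qquad p^k:=(\bu)_{X_k,r_k}\to p,\qquad E_k:=E(X_k,r_k)\to0,\qquad E(X_k,\vartheta r_k)>\tfrac12E_k.
$$
The last inequality and \eqref{scales} force $E_k>0$. Define
$$
\bz^k(y,s):=\frac{\bu(x_k+r_ky,\,t_k+r_k^2s)-p^k}{E_k},\qquad (y,s)\in Q_1.
$$
Then $\iint_{Q_1}|\bz^k|^2=|Q_1|$, and $D\bz^k$ is bounded in $L^2(Q_{1/2})$ by \eqref{cacc}. By \eqref{system2},
\begin{equation}\label{blowup}
\bz^k_s=\Div\big(a(p^k+E_k\bz^k)D\bz^k\big)+\bg^k,\qquad |\bg^k|\le Kr_k|D\bz^k|.
\end{equation}

3. In view of \eqref{blowup}, fact (A) applies on $Q_{1/2}$. Along a subsequence, $\bz^k\to\bz$ in $L^2(Q_{1/2})$ and almost everywhere, and $D\bz^k\rightharpoonup D\bz$ in $L^2(Q_{1/2})$. The coefficients in \eqref{blowup} converge to $a(p)$ boundedly and almost everywhere, and $\bg^k\to0$ in $L^2(Q_{1/2})$. So $\bz$ satisfies \eqref{linear}. However,
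$$
\frac12<\frac{E(X_k,\vartheta r_k)}{E_k}\le\left(\frac1{|Q_\vartheta|}\iint_{Q_\vartheta}|\bz^k-\bz(0)|^2\right)^{1/2},
$$
and by \eqref{linosc} the right side has limit at most $1/4$. This is a contradiction.
\end{proof}

\begin{cor}\label{criterion}
Let $X_0\in\Omega$, and suppose that $E(X_0,r)\to0$ and $(\bu)_{X_0,r}\to p\in\R^N$ along some sequence $r\to0$. Then $\bu$ is H\"older continuous near $X_0$.
\end{cor}

\begin{proof}
Take $\vartheta$ and $\epsilon$ from Lemma \ref{decay}. Put $\kappa:=\vartheta^{-(n+2)/2}$ and
$$
\Phi(X,r):=r+|(\bu)_{X,r}-p|+2\kappa E(X,r).
$$
If $\Phi(X,r)<\epsilon$, then $E(X,\vartheta r)\le\frac12E(X,r)$ by the lemma. Also $|(\bu)_{X,\vartheta r}-(\bu)_{X,r}|\le\kappa E(X,r)$ by \eqref{scales}. Together these give $\Phi(X,\vartheta r)\le\Phi(X,r)<\epsilon$, so the step can be repeated.

Fix $r$ with $Q_r(X_0)\Subset\Omega$ and $\Phi(X_0,r)<\epsilon$. By continuity, the same holds for all $X$ in a neighborhood of $X_0$. For these $X$, induction gives $E(X,\vartheta^kr)\le2^{-k}\epsilon$ for all $k\ge0$. Define $\mu\in(0,1)$ by $\vartheta^\mu=1/2$. Then \eqref{scales} yields
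$$
E(X,\rho)\le2\kappa\epsilon\,(\rho/r)^\mu\qquad\text{for }0<\rho\le r.
$$
Campanato's criterion \cite{DP} states that such a bound, uniform in $X$ near $X_0$, makes $\bu$ agree almost everywhere near $X_0$ with a H\"older continuous map.
\end{proof}

We pass from $\bu$ to $D^2\bv$ by means of the interior Schauder estimate for elliptic systems. The following form is \cite[Theorem 5.19]{GM} combined with the elliptic Caccioppoli inequality.

\begin{itemize}
\item[(C)] Let $0<\gamma<1$, and let the coefficients $L\in C^\gamma(\overline{B_R})$ satisfy $\lambda I\le L\le\Lambda I$. If $f\in C^\gamma(\overline{B_R};\M^{m\times n})$ and $\bw\in H^1(B_R;\R^m)$ solves $\Div(LD\bw)=\Div f$, then
$$
\|D\bw\|_{C^\gamma(B_{R/2})}\le C\big(\|\bw\|_{L^2(B_R)}+\|f\|_{C^\gamma(B_R)}\big).
$$
The constant depends only on $m,n,R,\gamma,\lambda,\Lambda$ and a bound for $\|L\|_{C^\gamma}$.
\end{itemize}

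\begin{lem}\label{schauder}
Suppose that $D^2F$ is locally H\"older continuous. If $\bu$ is H\"older continuous near $X_0$, then $X_0\in\mathcal O$.
\end{lem}

\begin{proof}
Translate $X_0$ to the origin. There are $R>0$ and $\gamma\in(0,1)$ such that $Q_R\Subset\Omega$ and the maps $D\psi(\bv_t)$, $\bv_t=D\psi^*(\bu_0)$, $D\bv$ and $D^2F(D\bv)$ all belong to $C^\gamma(\overline{Q_R})$, taken in the Euclidean metric. For almost every $t$, equation \eqref{dx} holds on the slice $B_R\times\{t\}$ and $\bv_{x_j}(\cdot,t)\in H^1(B_R)$. Applying (C) with $\bw=\bv_{x_j}$ and $f=D\psi(\bv_t)\otimes e_j$, we get
$$
\|D^2\bv(\cdot,t)\|_{C^\gamma(B_{R/2})}\le C
$$
with $C$ independent of $t$. Since $D\bv$ is continuous, the Arzel\`a--Ascoli theorem extends this bound to every $|t|<R^2/2$.

Now let $x\in B_{R/4}$ and $0<h<R/4$, and let $\delta_h$ be the difference quotient in the direction $e_j$. The last bound gives $|D\bv_{x_j}(x,t)-\delta_hD\bv(x,t)|\le Ch^\gamma$ for each $t$. Therefore
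$$
|D\bv_{x_j}(x,t)-D\bv_{x_j}(x,t')|\le Ch^\gamma+C\frac{|t-t'|^\gamma}{h}.
$$
For small $|t-t'|$, the choice $h=|t-t'|^{\gamma/2}$ shows that $D^2\bv$ is H\"older continuous in time as well.
\end{proof}

It remains to measure the set where Corollary \ref{criterion} does not apply.

\begin{defn}\label{hausdef}
For $\Sigma\subset\R^{n+1}$ and $\sigma>0$, the \emph{parabolic Hausdorff measure} of $\Sigma$ is
$$
\mathcal P^\sigma(\Sigma):=\lim_{\delta\to0^+}\ \inf\Big\{\sum_ir_i^\sigma:\ \Sigma\subset\bigcup_iQ_{r_i}(X_i),\ r_i\le\delta\Big\},
$$
where the covers are at most countable.
\end{defn}

The cylinders $Q_r(X)$ are the open balls of the metric $\max\{|x-x'|,\sqrt{2|t-t'|}\}$. So Vitali's covering lemma \cite[Theorem 1.2]{Hei} applies to them: any family of cylinders with bounded radii has a countable disjoint subfamily $Q_{r_i}(X_i)$ such that the $Q_{5r_i}(X_i)$ cover the union of the family.

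\begin{proof}[Proof of Theorem \ref{main}]
Fix $\beta\in(0,1)$. Choose $\tau$ with $n<\tau<\sigma:=n+2-2\beta$, and set
$$
\Sigma:=\Big\{X\in\Omega:\ \limsup_{r\to0^+}\,r^{-\tau}\iint_{Q_r(X)}|D\bu|^2>1\Big\}.
$$

1. Let $X\in\Omega\setminus\Sigma$. By \eqref{poinc}, $E(X,r)\le Cr^{(\tau-n)/2}$ for all small $r$. By \eqref{scales}, the differences $|(\bu)_{X,2^{-k-1}}-(\bu)_{X,2^{-k}}|$ then decay geometrically, so the means $(\bu)_{X,2^{-k}}$ converge. Corollary \ref{criterion} and Lemma \ref{schauder} give $X\in\mathcal O$. Thus $\Omega\setminus\mathcal O\subset\Sigma$.

2. Let $V\Subset\Omega$ be open and let $\delta>0$. Each $X\in\Sigma\cap V$ is the center of a cylinder $Q_r(X)\subset V$ with $5r\le\delta$ and $r^\tau<\iint_{Q_r(X)}|D\bu|^2$. Vitali's lemma selects disjoint cylinders $Q_{r_i}(X_i)$ of this kind such that the $Q_{5r_i}(X_i)$ cover $\Sigma\cap V$. Then
$$
\sum_i(5r_i)^\sigma\le5^\tau\delta^{\sigma-\tau}\sum_ir_i^\tau\le5^\tau\delta^{\sigma-\tau}\iint_V|D\bu|^2.
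$$
Letting $\delta\to0$ gives $\mathcal P^\sigma(\Sigma\cap V)=0$. Countably many such sets $V$ cover $\Omega$, so $\mathcal P^\sigma(\Sigma)=0$.
\end{proof}

\end{document}
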